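\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{st}{Theorem}[section]
\newtheorem{prop}[st]{Proposition}
\newtheorem{lem}[st]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{num}[st]{}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\conv}{C_c^{\infty}(\G)}
\newcommand{\He}{\mathrm{He}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\rmap}{\longrightarrow}

\begin{document}

\title{Cyclic Cohomology of Foliations;\\ Classes that No Cocycle Represents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

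\begin{abstract}
For a Hausdorff \'etale groupoid $\G$, Connes' characteristic map turns every cohomology class of $B\G$ into a periodic cyclic cocycle on $\conv$. We show that no such map exists for general holonomy groupoids. In every codimension $q\geq 2$ we construct a smooth foliation of a closed manifold for which $H^j(B\G)$ contains, in each degree $j\geq 2$, a class represented by no cyclic cocycle. Its convolution algebra contains an explicit projection which has infinite order in $K$-theory and pairs to zero with all cyclic cocycles. The reason is that the hyperbolic components cancel part of the component at the units.

\medskip
\noindent{\bf Keywords}: cyclic cohomology, non-Hausdorff groupoids, foliations, Chern character, Heisenberg groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Index theory on a leaf space uses three objects: the cohomology of the classifying space $B\G$ of the holonomy groupoid, the $K$-theory of the convolution algebra $\conv$, and cyclic cohomology, which links the first two. For Hausdorff $\G$ with oriented base, Connes constructed a map
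\[ \Phi: H^*(B\G;\CC)\rmap HP^*(\conv), \]
and his higher index theorem gives a topological formula for the pairing of $\Phi(\omega)$ with an index class (\cite{Co1}, \cite[III.2.$\delta$, III.7.$\gamma$]{Co2}; see also \cite{GL}). Many foliations, however, have a non-Hausdorff holonomy groupoid.

The cyclic homology of $\conv$ is concentrated on the loops of $\G$. This was found by Burghelea for groups \cite{Bu}, and by Brylinski and Nistor for Hausdorff \'etale groupoids \cite{BN}. Crainic \cite{Cr} extended it to all smooth \'etale groupoids. He identified the component at the units with the (co)homology of $B\G$, and he described the operator $S$ on the hyperbolic components, those of the loops of infinite order, by an Euler class. Since the units are open among the loops, there is always a restriction map
\[ \res: HP^*(\conv)\rmap HP^*(\conv)_{[1]}\cong\bigoplus_j H^j(B\G;\CC). \]
If $\G$ is Hausdorff, the units are also closed. Then $\res$ is split surjective, and $\Phi$ is a splitting, up to normalization. Crainic and Moerdijk point out that their localization of the Chern character at the units needs this hypothesis \cite[Section 2]{CM2}; it is also assumed in the corresponding splitting for Steinberg algebras \cite{ACM}. So two questions have to be answered before the computation at the units can serve index theory on an arbitrary foliation:

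1) Does every class in $H^*(B\G)$ come from a cyclic cocycle on $\conv$?

2) If not, do cyclic cocycles at least detect the $K$-theory classes of geometric origin?

The answer to both is negative.

\begin{main}\label{A}
For every $q\geq 2$ there is a transversely oriented $C^\infty$ foliation of codimension $q$ on a closed $(q+2)$-manifold whose holonomy groupoid $\G$, reduced to a complete transversal, has the following property. For every $j\geq 2$ there is a class in $H^j(B\G;\CC)$ which is not the degree $j$ component of $\res(\varphi)$ for any $\varphi\in HP^*(\conv)$. In even degrees one can take the powers of a single class $\omega\in H^2(B\G;\CC)$.
\end{main}

\begin{main}\label{B}
For the same groupoid there is a projection $p\in\conv$ such that
\begin{enumerate}
\item[(i)] $\langle\varphi,p\rangle=0$ for every even cyclic cocycle $\varphi$ on $\conv$;
\item[(ii)] $[p]$ has infinite order in $K_0(\conv)$, and even in the $K$-theory of the full $C^*$-algebra of $\G$.
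\end{enumerate}
\end{main}

The projection is the trivial line bundle on a torus $\RR^2/\ZZ^2$, whose groupoid $\ZZ^2\ltimes\RR^2$ is open in $\G$. The class $\omega$ is non-zero on this torus, so a cocycle $\Phi(\omega)$ satisfying the higher index formula would contradict (i). Both theorems hold for the algebra used in \cite{Cr}, and also for continuous cocycles on Connes' algebra (see \ref{alg}).

The idea is as follows. Let $\Gamma$ be a group with a central element $z$ of infinite order whose Euler class $e\in H^2(\Gamma/\langle z\rangle)$ is not nilpotent. The hyperbolic component of $z$ then contains classes which survive arbitrarily many applications of $S$; this phenomenon goes back to \cite{Bu}, and finitely generated examples are in \cite{EM}. Suppose that $\Gamma$ is the isotropy group at a point of a wall, that only $z$ becomes trivial on one side of the wall, and that all of $\Gamma$ becomes trivial along a ray on the other side. The boundaries of these hyperbolic classes are then supported on the units. They kill classes which are non-zero in the homology of $\G$.

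To find this configuration in a holonomy groupoid, we make Heisenberg groups of all ranks act, with a common centre, by smooth germs in the plane. The construction uses conjugated rotations with rapidly growing denominators, as in Anosov--Katok \cite{AK}. It also uses twists by varying powers of a diffeomorphism on disjoint domains, as in Farb--Franks \cite{FF}, and the flattening trick of Muller and Tsuboi \cite{Ts}. The closest earlier examples are the non-Hausdorff foliations of Higson, Lafforgue and Skandalis which violate the Baum--Connes conjecture \cite{HLS}. They too have germs which are trivial on one side. Their mechanism is non-amenability and concerns the reduced norm, whereas our group $\Gamma$ is solvable and the cancellation involves no norm.

Here is what we do not prove. Our $\Gamma$ has infinite cohomological dimension, so Burghelea's conjecture for groups with a finite classifying space is left open. The class $\omega$ is specific to our groupoid, and we make no claim about the Gelfand--Fuchs classes. Nor do we determine the image of $[p]$ in the reduced $C^*$-algebra.

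Section 2 collects what we need from \cite{Cr} and introduces a version of cyclic homology with constant coefficients. Section 3 constructs the germs and the foliation. Section 4 proves the two theorems.


\section{Cyclic Homology with Constant Coefficients}

\subsection{Convolution Algebras and Loops}

Homology and cohomology have complex coefficients. References to \cite{Cr} follow the numbering of the arXiv version.

\begin{num}\label{alg}
{\bf The algebra}: Let $\G$ be a smooth \'etale groupoid over a Hausdorff manifold $M$. For a possibly non-Hausdorff manifold $X$ with a cover by Hausdorff open sets $U$, let $C_c^\infty(X)$ be the cokernel of
\[ \bigoplus_{U,U'}C_c^\infty(U\cap U')\rmap\bigoplus_U C_c^\infty(U), \]
as in \cite{CM1,Cr}. The cyclic complex of $\conv$ is built from the spaces $C_c^\infty(\G^{n+1})$. Cochains are arbitrary linear functionals on these spaces, and $HP^*$ is the direct limit of $HC^*$ along $S$.

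Connes' algebra is the image of $\conv$ in the space of functions on $\G$. By the kernel theorem, a cyclic cocycle on it which is continuous in charts pulls back to a cyclic cocycle in our sense. So it suffices to prove the statements about cocycles for $\conv$.
\end{num}

\begin{num}\label{loops}
{\bf Cyclic groupoids}: A cyclic groupoid $(\Z,\theta)$ is an \'etale groupoid with a continuous natural automorphism $\theta$ of its identity functor. A $\theta$-cyclic sheaf $\mathcal{S}$ is a sheaf on the \'etale category $\Lambda_\infty\wedge\Z$ of \cite[3.15]{Cr}, and its cyclic homology is
\[ HC_*(\Z,\theta;\mathcal{S})=H_*(\Lambda_\infty\wedge\Z;\mathcal{S}) \]
\cite[3.20]{Cr}. Here $H_*$ is the homology of \cite{CM1}. For a space it is $H_c^{-*}$, and for a discrete group it is group homology.

The loops of $\G$ are the arrows whose source and target agree. The action of $\G$ on them by conjugation defines the loop groupoid $\Z(\G)$, which is cyclic with $\theta_\gamma=\gamma$. By \cite[3.36, 4.1]{Cr},
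\[ HC_*(\conv)=HC_*(\Z(\G),\theta;\A^\natural). \]
At a loop based at $x$, the stalk of $\A^\natural_n$ consists of the germs of smooth functions on $M^{n+1}$ at $(x,\dots,x)$. The units form an open cyclic subgroupoid $(\G,1)$ of $\Z(\G)$, which defines $HC_*(\conv)_{[1]}$.
\end{num}

\subsection{The Groups $T_*$}

\begin{num}\label{T}
{\bf Definition}: For a cyclic groupoid put $T_*(\Z,\theta)=HC_*(\Z,\theta;\CC)$, where $\CC$ is the constant sheaf. For an \'etale groupoid $\G$ and a locally closed invariant set $X$ of objects, put
\[ T_*(X)=T_*(\Z(\G|_X),\theta),\qquad T^1_*(X)=T_*(\G|_X,1). \]
Extension by zero maps $T^1_*(X)$ to $T_*(X)$. For smooth $\G$, the inclusion of the constants $\CC\to\A^\natural$ gives a commutative square, compatible with $S$:
\begin{equation}\label{square}
\begin{array}{ccc}
T^1_*(M)&\rmap&T_*(M)\\
\downarrow&&\downarrow\\
HC_*(\conv)_{[1]}&\rmap&HC_*(\conv).
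\end{array}
\end{equation}
We will need no information about the right vertical arrow. This is useful, because the fixed point sets of our germs are not manifolds.
\end{num}

\begin{num}\label{funct}
{\bf Functoriality}: The groups $T_*$ are computed by compactly supported sections, over the nerve, of a bounded c-soft resolution of $\CC$. Extension by zero, restriction to closed sets, and summation along the fibres of an \'etale map give the following \cite{CM1}.

(a) If $X'\subset X$ is open and invariant, there is a long exact sequence
\[ \cdots\to T_n(X')\to T_n(X)\to T_n(X\setminus X')\xrightarrow{\ \partial\ }T_{n-1}(X')\to\cdots. \]
It receives a map from the analogous sequence for $T^1_*$.

(b) If $Y\subset X$ is closed and invariant, restriction maps the sequence of $(X,X')$ to that of $(Y,Y\cap X')$.

(c) An \'etale functor $\G\to\G'$ which is the identity on objects induces an \'etale functor of loop groupoids. Hence it induces maps on $T_*$ and $T^1_*$ which commute with the sequences in (a).

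All these maps commute with $S$.
\end{num}

\begin{num}\label{extreme}
{\bf Two special cases}: If $\theta=1$, then $\Lambda_\infty\wedge\Z=\Lambda\times\Z$, where $\Lambda$ is the cyclic category. Let $\pr:T_*(\Z,1)\to H_*(\Z)$ be induced by the projection. With $u$ a formal symbol of degree $2$, there is a natural isomorphism
\begin{equation}\label{split}
T_n(\Z,1)\cong\bigoplus_{i\geq 0}H_{n-2i}(\Z)\,u^i,\qquad w\mapsto\sum_i\pr(S^iw)\,u^i.
\end{equation}
If $Q$ is a discrete group and $\theta\in Q$ is central of infinite order, the projection $\Lambda_\infty\wedge Q\to Q/\langle\theta\rangle$ induces
\begin{equation}\label{hyp}
T_*(Q,\theta)\cong H_*(Q/\langle\theta\rangle).
\end{equation}
Under this isomorphism, $S$ is the cap product with the Euler class of the central extension (\cite{Bu}, \cite[3.27]{Cr}).
\end{num}

\begin{num}\label{res}
{\bf The map $\res$}: The left vertical arrow of (\ref{square}) induces an isomorphism of the periodic theories; this is the computation at the units of \cite[4.3, 4.12]{Cr}. Indeed, consider the cone of the corresponding map between the $(b,B)$-complexes of sheaves. By \cite[3.5]{Cr} and the Poincar\'e lemma, its homology sheaves are $\Omega^0/\CC$ and the $\Omega^n/d\Omega^{n-1}$ with $n\geq 1$. Only finitely many of them are non-zero, and $S$ is zero on them. So a power of $S$ annihilates the hyperhomology of the cone.

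Let $M$ be oriented, of dimension $q$. Then $H^j(\G)$ is the dual of $H_{j-q}(\G)$ \cite[2.28]{Cr}, and it equals $H^j(B\G)$ \cite{Mo}. The map $\res$ is the composite of restriction to the units with these identifications. Explicitly, for $h\in H_{j-q}(\G)$, the number $\langle\res(\varphi),h\rangle$ is the value of $\varphi$ on the image of $hu^i$ in $HC_*(\conv)$, for large $i$.
\end{num}

\begin{num}\label{half}
{\bf Half-spaces}: Let a discrete group $Q$ act on $X\cong\RR^d$, preserving the orientation. Then $H_c^*(X)$ is the trivial module $\CC$ in degree $d$. So $H_{n-d}(Q\ltimes X)\cong H_n(Q)$ and $T_{n-d}(Q\ltimes X,1)\cong T_n(Q,1)$. We write $[X]\otimes y$ for the class corresponding to $y$.

Now let $Q$ act in this way on $\RR^d\times[0,\infty)$, with boundary $X_0$ and interior $X_1$. The connecting map $H^d_c(X_0)\to H_c^{d+1}(X_1)$ sends a generator to a generator. Therefore
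\begin{equation}\label{thom}
\partial([X_0]\otimes y)=\pm[X_1]\otimes y.
\end{equation}
\end{num}


\section{Heisenberg Groups of Germs}

\subsection{The Group $\Gamma$}

\begin{num}\label{Gamma}
{\bf Definition}: Let $\He$ be the group generated by $a_i,b_i$ $(i\in\ZZ)$ and a central element $z$, with relations
\[ [a_i,a_j]=[b_i,b_j]=1,\qquad [a_i,b_j]=z^{\delta_{ij}}, \]
where $[g,h]=g^{-1}h^{-1}gh$. Let $\He_k$ be defined in the same way with $k$ indices. Put
\[ \Gamma=\He\rtimes\langle t\rangle,\qquad t^{-1}a_it=a_{i+1},\quad t^{-1}b_it=b_{i+1}. \]
This is a variant of the centre-by-metabelian groups of P.~Hall \cite{Ha}. The element $z$ is central in $\Gamma$. We set
\[ L=\He/\langle z\rangle=\bigoplus_{\ZZ}\ZZ^2,\qquad N=\Gamma/\langle z\rangle=L\rtimes\ZZ. \]
Let $\nu:\Gamma\to N$ be the projection and $e\in H^2(N)$ its Euler class, so that $\nu^*e=0$. Let $F$ be the free group on $a,b,t$, and let $\pi:F\to\Gamma$ be the surjection sending these generators to $a_0,b_0,t$.
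\end{num}

\begin{lem}\label{onto}
The cap product with $e$ is a surjective endomorphism of $H_*(L)=\bigwedge^*(L\otimes\CC)$.
\end{lem}

\begin{proof}
Up to sign, the cap product $\delta$ is the contraction with the form $\sum a_i^*\wedge b_i^*$. Let $x$ have degree less than $2r$, and choose $r$ indices which do not occur in $x$. Let $y_r$ be the product of the corresponding $a_i\wedge b_i$, scaled so that $\delta^ry_r=1$, and put $y_l=\delta^{r-l}y_r$. The Leibniz rule holds for $\delta$ on products of elements with disjoint sets of indices. Hence
\[ \delta\Big(\sum_{l=0}^{r-1}(-1)^l\,\delta^lx\wedge y_{l+1}\Big)=x.\qedhere \]
\end{proof}

\subsection{Actions with an Exceptional Set}

We do not attempt to make $\Gamma$ act on a surface. We let $F$ act, and allow the relations of $\Gamma$ to fail in a prescribed open set.

\begin{num}\label{real}
{\bf Definition}: Let $\pi':F'\to Q$ be a surjection from a free group with a given finite basis. We call it \emph{realizable} if the following holds. Let $Y\subset S^2$ be open and connected, let $U,E\subset Y$ be open and non-empty, and let $\Omega\subset F'$ be finite. Then there are homomorphisms $\rho:F'\to\Diff_c(Y)$, sending the basis arbitrarily $C^\infty$-close to the identity, such that for each $w\in\Omega$:
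\begin{enumerate}
\item[(i)] if $\pi'(w)=1$, then $\rho(w)$ is the identity outside $E$;
\item[(ii)] if $\pi'(w)\neq 1$, then $\rho(w)$ moves some point of $U$.
\end{enumerate}
\end{num}

\begin{num}\label{coord}
{\bf Coordinates}: Given $Y,U,E$, there is an embedded annulus $\RR/\ZZ\times(-1,3)\subset Y$, with coordinates $(s,r)$, such that
\[ (0,0)\in U,\qquad \{r>1\}\subset E. \]
To get it, start with a small round annulus in $E$, with $r$ increasing towards the centre. Then drag $(0,0)$ into $U$ by a diffeomorphism of $Y$ which fixes the disc bounded by $r=1$.

Let $\chi$ be smooth, compactly supported in $(-1,3)$, and equal to $1$ on $[-\frac12,\frac52]$. Put
\[ R_\alpha(s,r)=(s+\alpha\chi(r),r). \]
Let $\psi^\tau$ be the flow of a vector field $v(r)\partial_r$, where $v\geq 0$ is compactly supported in $(-\frac12,\frac52)$ and equals $1$ on $[-\frac14,2]$.
\end{num}

\begin{lem}\label{heis}
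The group $\He_k$, with its generators $a_1,\dots,a_k,b_1,\dots,b_k$, is realizable.
\end{lem}

\begin{proof}
Let $\ell$ bound the lengths of the words in $\Omega$. We will choose odd integers $d_i=2m_i+1\geq 6(\ell+1)$ for $1\leq i\leq k$. Put $n_0=1$, $n_i=d_1\cdots d_i$, and
\[ f(s)=\sum_{j=1}^k\big(1-\cos(2\pi n_{j-1}s)\big),\qquad h(s,r)=(s,\psi^{f(s)}r). \]

\emph{The generators $a_i$.} Define commuting diffeomorphisms by $\rho(a_i)=hR_{1/n_i}h^{-1}$. Thus $\rho(a_i)$ is the map
\[ (s,r)\mapsto(s,\psi^{f(s+1/n_i)-f(s)}r) \]
followed by $R_{1/n_i}$. The terms of $f$ with $j>i$ have period $1/n_i$ and cancel in this difference. So $\rho(a_i)$ depends only on $d_1,\dots,d_i$. For fixed $d_1,\dots,d_{i-1}$, it tends to the identity in $C^\infty$ as $d_i\to\infty$. Choosing $d_1,d_2,\dots$ in turn, we make all the $\rho(a_i)$ as small as required.

\emph{The generators $b_j$.} Let $I$ be the set of $g\in\ZZ^k$ with $|g_i|\leq m_i$ for all $i$. As $g$ runs through $I$, the number $s_g=\sum g_i/n_i$ runs once through $\frac1{n_k}\ZZ/\ZZ$. Choose a disc $B$ around $(0,0)$ with
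\[ B\subset\{|s|<1/(2n_k),\ |r|<1/4\},\qquad h(B)\subset U. \]
This is possible because $f(0)=0$. The translates $B_g=R_{s_g}B$ are pairwise disjoint, and each $R_{1/n_i}$ permutes them.

Let $\zeta^\tau$ be the flow of a non-zero vector field parallel to $\partial_r$ and compactly supported in $B$. Then $\zeta^\tau$ is non-trivial for every $\tau\neq0$. Choose real numbers $c_j$ such that $1,c_1,\dots,c_k$ are independent over $\QQ$. Let $h^{-1}\rho(b_j)h$ act on each $B_g$ as the translate of $\zeta^{\epsilon(g_j+c_j)}$, and as the identity elsewhere. For small $\epsilon>0$ the $\rho(b_j)$ are as small as required.

\emph{The relations.} The formulas
\[ a_i(g,\tau)=(g+e_i,\tau),\qquad b_j(g,\tau)=(g,\tau+g_j+c_j),\qquad z(g,\tau)=(g,\tau-1) \]
define an action of $\He_k$ on $\ZZ^k\times\RR$. By the choice of the $c_j$, the stabilizer of $(0,0)$ is trivial. Call $g\in I$ \emph{inner} if $|g_i|\leq m_i-\ell$ for all $i$. A word of length at most $\ell$, started at an inner $g$, never leaves $I$. So if $w\in\Omega$ sends $(g,0)$ to $(g',\tau)$, then $h^{-1}\rho(w)h$ maps $B_g$ to $B_{g'}$ by $\zeta^{\epsilon\tau}$, once both discs are identified with $B$. Taking $g=0$ proves (ii).

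Suppose that $w\in\Omega$ is trivial in $\He_k$. Then $h^{-1}\rho(w)h$ is the identity on the inner discs. It is also the identity outside the union of all the discs, because there the $b_j$ act trivially and the $a_i$ commute. To prove (i) it remains to show that $h(B_g)\subset E$ when $g$ is not inner.

Let $|g_i|>m_i-\ell$ and $(s,r)\in B_g$. We have
\[ \sum_{j>i}\frac{m_j}{n_j}+\frac1{2n_k}=\frac1{2n_i}. \]
So, modulo $1$, the number $n_{i-1}s$ is within $1/(2d_i)$ of $g_i/d_i$. It is therefore within $(\ell+1)/d_i\leq\frac16$ of $\frac12$. The $i$-th term of $f(s)$ is then at least $\frac32$, and the other terms are non-negative. Hence $\psi^{f(s)}r\geq r+\frac32>1$, and $h(s,r)\in E$.
\end{proof}

\begin{prop}\label{realG}
The surjection $\pi:F\to\Gamma$ is realizable.
\end{prop}

\begin{proof}
Again let $\ell$ bound the lengths of the words in $\Omega$, and use the coordinates of \ref{coord}. Take $k>2\ell+1$ so large that $\rho(t)=R_{1/k}$ is as small as required. The sector
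\[ Y'=\{|s|<1/(2k),\ -\tfrac12<r<\tfrac52\} \]
has $k$ disjoint translates. They are permuted cyclically by $\rho(t)$, and $\rho(t)^k$ is the identity on them. Put $U'=U\cap Y'$ and $E'=Y'\cap\{r>1\}$. All the translates of $E'$ lie in $E$.

Write each $w\in\Omega$ as $t^nw'$, where $|n|\leq\ell$ and $w'$ is a word in the elements $t^{-i}at^i$ and $t^{-i}bt^i$ with $|i|\leq\ell$. Index the generators of $\He_k$ by $\ZZ/k$. For $j\in\ZZ/k$, let $w'_j$ be the word obtained by replacing these elements by $a_{i+j}$ and $b_{i+j}$. The indices $i$ are distinct modulo $k$, so $w'_j$ is trivial in $\He_k$ exactly when $\pi(w')=1$.

Apply Lemma \ref{heis} to $Y',U',E'$ and the set of all the $w'_j$, and call the result $\rho'$. Define
\[ \rho(a)=\prod_{j=0}^{k-1}\rho(t)^j\rho'(a_j)\rho(t)^{-j},\qquad \rho(b)=\prod_{j=0}^{k-1}\rho(t)^j\rho'(b_j)\rho(t)^{-j}. \]
These are as small as required if the generators of $\rho'$ are small enough. The map $\rho(w')$ acts on the $j$-th sector as the translate of $\rho'(w'_j)$, and trivially outside the sectors.

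If $\pi(w)=1$, then $n=0$ and all the $w'_j$ are trivial in $\He_k$, so (i) holds. If $n\neq0$, then $\rho(w)$ moves $Y'$ off itself. If $n=0$ and $\pi(w)\neq 1$, then $\rho'(w'_0)$ moves a point of $U'$. This proves (ii).
\end{proof}

\subsection{An Action on the Sphere}

\begin{num}\label{sphere}
{\bf The sphere}: Let $P$ be a copy of the complex plane, let $\Delta$ be the open unit disc, and let $W$ be the unit circle. Form $M=P\cup W\cup\Delta\cong S^2$ by attaching $W$ as the circle at infinity of $P$. Near $W=\{x=0\}$ we use coordinates $(\vartheta,x)$ with $|x|<1$. They describe the point
\[ e^{i\vartheta}\exp(\exp(-1/x))\in P\quad\text{if }x<0,\qquad (1-x)e^{i\vartheta}\in\Delta\quad\text{if }x>0. \]
Put $\overline P=P\cup W$ and $\overline\Delta=\Delta\cup W$. Let $o=1\in W$, and let $\sigma=(-1,1)\subset\Delta$ be the open diameter ending at $o$.
\end{num}

\begin{prop}\label{action}
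There is a smooth orientation preserving action of $F$ on $M$ with the following properties.
\begin{enumerate}
\item[(1)] It fixes $W$ pointwise, preserves $P$ and both components of $\Delta\setminus\sigma$, and is trivial on a neighbourhood of $\sigma$.
\item[(2)] On $P$ it is given by a faithful affine action of $N$, in which $a_0$ and $b_0$ are the translations by $1$ and $i$.
\item[(3)] If the germ of $w\in F$ at some point of $W$ is trivial, then $\pi(w)=1$.
\item[(4)] If $\pi(w)=1$, then the germ of $w$ at $o$ is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a transcendental number $\lambda>1$. On $P$ let $a,b,t$ act by $y\mapsto y+1$, $y\mapsto y+i$ and $y\mapsto\lambda y$. Then $a_j$ and $b_j$ are the translations by $\lambda^{-j}$ and $i\lambda^{-j}$, and we get a faithful action of $N$.

Every map $y\mapsto\mu y+c$ with $\mu>0$ extends smoothly to $\overline P$ and is infinitely tangent to the identity along $W$. To see this, note that $1/y$ and $1/\log|y|=e^{1/x}$ are smooth for $x\leq0$ and flat along $x=0$. The coordinates of the image point are
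\[ \vartheta'=\vartheta+\arg(\mu+c/y),\qquad x'=\frac{x}{1-x\log\big(1+e^{1/x}\log|\mu+c/y|\big)}. \]

On $\Delta$ we use the disjoint half-annuli
\[ Y_n=\Big\{\frac1{n+2}<x<\frac1{n+1},\ (-1)^n\sin\vartheta>0\Big\},\qquad n\geq1. \]
Choose open arcs $J_n\subset\{(-1)^n\sin\vartheta>0\}$ such that every open arc of the circle contains $J_n$ for infinitely many $n$. Put
\[ U_n=Y_n\cap\{\vartheta\in J_n\},\qquad E_n=Y_n\cap\{\cos\vartheta<0\}. \]
Apply Proposition \ref{realG} to $Y_n,U_n,E_n$ and the words of length at most $n$. Require the generators and their inverses to be within $2^{-n}$ of the identity in the $C^n$ norm. These actions combine to a smooth action on $\overline\Delta$ which is infinitely tangent to the identity along $W$. It therefore glues smoothly to the action on $\overline P$.

Property (2) holds by construction. So does (1), because the supports in the $Y_n$ are compact, avoid $\sigma$, and form a locally finite family in $\Delta$. If $\pi(w)\neq1$, then $w$ moves a point of $U_n$ for all large $n$. Every neighbourhood of a point of $W$ contains infinitely many $U_n$, and (3) follows. If $\pi(w)=1$, then $w$ acts trivially outside the union of the $E_n$ and a compact subset of $\Delta$. This gives (4).
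\end{proof}

\begin{num}\label{fol}
{\bf The foliation}: From now on $\G$ is the groupoid of germs of this action. Let $\Sigma$ be the closed oriented surface of genus $3$, and suspend the action along a surjection $\pi_1(\Sigma)\to F$. This gives a transversely oriented smooth foliation of codimension $2$ on an $S^2$-bundle over $\Sigma$. Its holonomy groupoid, reduced to a fibre, is $\G$.

By (3) and (4), the isotropy group at $o$ is $\Gamma$. An affine map which is trivial on an open set is the identity. So (2) and (3) give \'etale functors
\[ \nu:\G|_{\overline P}\rmap N\ltimes\overline P,\qquad \pi:\G|_W\rmap\Gamma\times W. \]
Both are the identity on objects, and $\nu$ is an isomorphism over $P$. As $P$ is contractible, we identify $H^*(\G|_P)$ with $H^*(N)$.
\end{num}


\section{Cyclic Cohomology of the Foliation}

We compare the classes on $L$ which come from $H^*(\G)$ with those which come from cyclic cocycles. Until 4.4 the codimension is $2$.

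\subsection{The Class $\omega$}

\begin{prop}\label{omega}
There is a class $\omega\in H^2(\G)$ whose restriction to $P$ is $e$. Moreover, the image of $H^*(\G)\to H^*(N)$ contains the ideal generated by $e$.
\end{prop}

\begin{proof}
Let $K\subset F\ltimes M$ be the open normal subgroupoid of the pairs $(w,x)$ such that $w$ has trivial germ at $x$. If $(w,x)\in K$ and $x\in P$, then $\pi(w)=z^n$ for a unique $n$, and we put $\kappa(w,x)=n$. If $x\in\overline\Delta$, we put $\kappa(w,x)=0$.

The function $\kappa$ is additive and invariant under conjugation. It is also locally constant. This is clear away from $W$, and along $W$ it follows from \ref{action}(3). So the arrows $((w,-\kappa(w,x)),x)$, with $(w,x)\in K$, form an open normal subgroupoid of $(F\times\ZZ)\ltimes M$, where $\ZZ$ acts trivially.

The quotient $\widetilde\G$ is an \'etale groupoid and a central extension of $\G$ by $\ZZ$. Over $P$ it is $\Gamma\ltimes P$, with $z$ as the generator of $\ZZ$. Over $\overline\Delta$ it is the trivial extension. Let $\omega$ be its Euler class \cite[3.18]{Cr}. By naturality, $\omega$ restricts to $e$ on $P$ and to $0$ on $\overline\Delta$.

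Let $\CC_P$ be the constant sheaf on $P$, extended by zero. Since $\omega$ vanishes on $\overline\Delta$, it lifts to
\[ H^*(\G;\CC_P)=H^*(\G|_{\overline P};\CC_P). \]
Through $\nu$ this is a module over $H^*(N)$. Multiplying the lift by $\alpha\in H^*(N)$ and mapping back to $H^*(\G)$ gives a class which restricts to $e\alpha$.
\end{proof}

\subsection{The Cancellation}

Write $\varepsilon$ for the homomorphism from a group to the trivial group, and $\iota$ for the one in the other direction. Since $\G|_P=N\ltimes P$, each $y\in T_n(N,1)$ defines a class $[P]\otimes y\in T^1_{n-2}(P)$.

\begin{lem}\label{boundary}
Let $m\geq1$ and $c\in T_n(\Gamma,z^m)$. Then $[P]\otimes(\nu_*c-\iota_*\varepsilon_*c)$ maps to zero in $T_{n-2}(M)$.
\end{lem}

\begin{proof}
Each central element of $\Gamma$ is a component of the loop groupoid of $\Gamma=\G|_{\{o\}}$. So we may form
\[ c'=c-\iota_*\varepsilon_*c\ \in\ T_n(\Gamma,z^m)\oplus T_n(\Gamma,1)\subset T_n(\{o\}), \]
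and $\varepsilon_*c'=0$. Let $W^+$ and $\Delta^+$ be the open upper halves of $W$ and $\Delta$. All the sets used below are invariant, by \ref{action}(1).

\emph{Step 1.} The functor from $\G|_{\{o\}\cup\sigma}$ to its unit space is \'etale. It is an isomorphism over $\sigma$, and it equals $\varepsilon$ at $o$. By \ref{funct}(c), the boundary of $c'$ in $T_{n-1}(\sigma)$ is zero. So $c'$ is the restriction of some $\tilde c\in T_n(\{o\}\cup\sigma)$.

\emph{Step 2.} The set $X'=W^+\cup\Delta^+$ is open in $X=\{o\}\cup\sigma\cup X'$. Let
\[ \eta=\partial\tilde c\in T_{n-1}(X'). \]
Apply \ref{funct}(b) to the closed subset $\{o\}\cup W^+$ of $X$. It shows that $\eta|_{W^+}=\partial_1c'$, where $\partial_1$ is the connecting map of the pair $(\{o\}\cup W^+,W^+)$.

\emph{Step 3.} The set $P\cup X'$ is open in $M$. By exactness, the boundary $\partial\eta\in T_{n-2}(P)$ maps to zero in $T_{n-2}(P\cup X')$, hence in $T_{n-2}(M)$. Apply \ref{funct}(b) to the closed subset $P\cup W^+$ of $P\cup X'$. It shows that $\partial\eta=\partial_2\partial_1c'$, where $\partial_2$ is the connecting map of the pair $(P\cup W^+,P)$.

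\emph{Step 4.} The maps $\partial_1$ and $\partial_2$ involve only subsets of $\overline P$, and $\nu$ is an isomorphism over $P$. By \ref{funct}(c) we may therefore compute $\partial_2\partial_1c'$ in $N\ltimes\overline P$. There the class $\nu_*c'=\nu_*c-\iota_*\varepsilon_*c$ lies at the units, because $\nu(z)=1$. The set $\{o\}\cup W^+$ is a half-line and $P\cup W^+$ is a half-plane. Using (\ref{thom}) twice, we get
\[ \partial\eta=\pm[P]\otimes(\nu_*c-\iota_*\varepsilon_*c).\qedhere \]
\end{proof}

\begin{st}\label{vanish}
Let $j>0$, and let $x\in H_j(N)$ be the image of a class in $H_j(L)$. Then for every $i\geq0$ the class $([P]\otimes x)u^i$ maps to zero in $T_*(M)$, and hence in $HC_*(\conv)$.
\end{st}

\begin{proof}
We use the same notation for classes of $L$ and their images in $N$. By Lemma \ref{onto} there is $y\in H_{j+2i}(L)$ with $y\cap e^i=x$.

Let $m\geq1$. The projection $\He/\langle z^m\rangle\to L$ has finite kernel, so it is an isomorphism in homology. Under this isomorphism the Euler class of $(\He,z^m)$ is $e/m$. By (\ref{hyp}), $y$ defines a class in $T_{j+2i}(\He,z^m)$. Let $c_m$ be its image in $T_{j+2i}(\Gamma,z^m)$.

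The composite $\Lambda_\infty\wedge\He\to\Lambda\times N\to N$ factors through $\He/\langle z^m\rangle$. Hence $\pr(S^l\nu_*c_m)=m^{-l}\,y\cap e^l$, and (\ref{split}) gives
\[ \nu_*c_m=\sum_{l\geq0}m^{-l}(y\cap e^l)\,u^l. \]
Subtracting $\iota_*\varepsilon_*c_m$ removes the term in $H_0(N)$, if there is one. By Lemma \ref{boundary}, the class
\[ \sum_{0\leq 2l<j+2i}m^{-l}\,\big([P]\otimes(y\cap e^l)\big)u^l \]
maps to zero in $T_*(M)$. It is a polynomial in $1/m$, and this holds for all $m\geq 1$. So each coefficient maps to zero. The coefficient with $l=i$ is the class in the statement. The last assertion follows from (\ref{square}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for $q=2$]
Let $\varphi\in HP^*(\conv)$. By \ref{res} and Theorem \ref{vanish}, every component of $\res(\varphi)$ of positive degree lies in the kernel of
\[ H^*(\G)\rmap H^*(N)\rmap H^*(L). \]
Let $\alpha\in H^1(N)$ be the homomorphism with $\alpha(a_i)=1$ and $\alpha(b_i)=\alpha(t)=0$. By Proposition \ref{omega}, for $k\geq 1$ the classes $e^k$ and $e^k\alpha$ come from $H^*(\G)$, the first of them from $\omega^k$. They are non-zero on $L$, by Lemma \ref{onto}. Their degrees cover all $j\geq2$.
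\end{proof}

\subsection{The Projection}

\begin{num}\label{proj}
{\bf Definition}: The elements $a_0,b_0$ generate the lattice $\ZZ^2=\ZZ+i\ZZ$ of translations of $P$. So $\G_0=\ZZ^2\ltimes P$ is an open subgroupoid of $\G$, Morita equivalent to the torus $\TT^2$. Choose a real function $f\in C_c^\infty(P)$ with
\[ \sum_{g\in\ZZ^2}f(y+g)^2=1,\qquad f(\bar y)=f(y). \]
Let $p\in C_c^\infty(\G_0)\subset\conv$ take the value $f(y)f(y')$ on the arrow from $y'$ to $y$. It is a projection, and it represents the trivial line bundle in $K^0(\TT^2)$.
\end{num}

\begin{proof}[Proof of Theorem \ref{B} for $q=2$]
(i) All the loops of $\G_0$ are units. By \ref{res}, $HP^0(C_c^\infty(\G_0))$ is naturally dual to
\[ H_0(\G_0)\oplus H_{-2}(\G_0)=H^0(\TT^2)\oplus H^2(\TT^2). \]
The first summand is $[P]\otimes H_2(\ZZ^2)$. Let $\varphi_0$ be the restriction of $\varphi$ to $C_c^\infty(\G_0)$. By Theorem \ref{vanish}, it vanishes on the first summand.

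Complex conjugation is an automorphism $\tau$ of $\G_0$. It acts by $+1$ on the first summand and by $-1$ on the second. So $\tau^*\varphi_0=-\varphi_0$ in $HP^0$. Since $\tau(p)=p$, we get $\langle\varphi,p\rangle=-\langle\varphi,p\rangle=0$.

(ii) The groups $\ZZ^2$, $N$ and $\Gamma$ are amenable and torsion-free. For $Q=\ZZ^2$ or $Q=N$, consider the extension
\[ 0\to C_0(P)\rtimes Q\to C(\overline P)\rtimes Q\to C(W)\otimes C^*Q\to0. \]
The inclusion $\CC\to C(\overline P)$ is an isomorphism in $K$-theory. So is $C^*Q\to C(\overline P)\rtimes Q$, by the Pimsner--Voiculescu sequence \cite{PV}, the five lemma and continuity. Hence the boundary map induces an isomorphism
\begin{equation}\label{Kthom}
K_0(C^*Q)\cong K_1(C(W)\otimes C^*Q)/K_1(C^*Q)\xrightarrow{\ \cong\ }K_0(C_0(P)\rtimes Q),
\end{equation}
which is compatible with the inclusion $\ZZ^2\subset N$.

Let $\xi\in K_0(C^*\ZZ^2)$ correspond to $[p]$. The class $[1]$ corresponds to the Bott element, which has rank $0$ in $K^0(\TT^2)$, while $p$ has rank $1$. So $\xi$ is not a rational multiple of $[1]$.

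Let $D$ be the fibre product of the $C^*$-algebras $C(\overline P)\rtimes N$ and $C(W)\otimes C^*\Gamma$ over $C(W)\otimes C^*N$. Restriction, followed by summation along the fibres of the functors in \ref{fol}, defines a $*$-homomorphism $\conv\to D$. It depends only on the values of a function on the arrows. So it factors through Connes' algebra and extends to the full $C^*$-algebra. There is an extension
\[ 0\to C_0(P)\rtimes N\to D\to C(W)\otimes C^*\Gamma\to0, \]
pulled back from the one above. Under (\ref{Kthom}), the kernel of $K_0(C_0(P)\rtimes N)\to K_0(D)$ is therefore $\nu_*K_0(C^*\Gamma)$.

For torsion-free amenable groups $Q$ the assembly map is an isomorphism \cite{HK}. It gives a natural identification $K_0(C^*Q)\otimes\CC\cong H_{\rm even}(Q)$, under which $[1]$ spans $H_0(Q)$. The component of $\xi$ in $H_2(\ZZ^2)$ is thus non-zero, and $e$ pairs non-trivially with the image of $\xi$ in $H_{\rm even}(N)$. On the other hand, $e$ vanishes on $\nu_*H_2(\Gamma)$. So no non-zero multiple of $[p]$ is zero in $K_0(D)$.
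\end{proof}

\subsection{Other Dimensions}

\begin{num}
{\bf Higher codimension}: For $q>2$, let $F$ act on $M\times\TT^{q-2}$, trivially on the second factor, and suspend as in \ref{fol}. The groupoid becomes $\G\times\TT^{q-2}$. The groups $T_*$ and $T^1_*$, and the maps between them, are tensored with $H^{-*}(\TT^{q-2})$. Multiplying the classes of Theorem \ref{vanish} by the top class of the torus, we obtain Theorem \ref{A} for the pull-backs of the same cohomology classes.

For Theorem \ref{B} use $p\otimes1$. Part (i) follows by pulling cocycles back along $a\mapsto a\otimes1$. Part (ii) follows by evaluating at a point of $\TT^{q-2}$. This completes the proofs of both theorems.
\end{num}

\begin{num}
{\bf Example}: If the groupoid is not required to be a holonomy groupoid, the failure already occurs in dimension one. Let $\Gamma$ act trivially on $\RR$. Divide $\Gamma\times\RR$ by the open subgroupoid whose fibre is $\langle z\rangle$ for $x<0$, trivial at $x=0$, and $\Gamma$ for $x>0$. The quotient is a smooth \'etale groupoid, with isotropy groups $N$, $\Gamma$ and $1$ respectively.

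The construction in Proposition \ref{omega} extends $e$ from $(-\infty,0)$ to the whole groupoid. The class $c'$ of Lemma \ref{boundary}, placed at $0$, has zero boundary on $(0,\infty)$. By (\ref{thom}), its boundary on the other side is $\pm[(-\infty,0)]\otimes\nu_*c'$. The proof of Theorem \ref{vanish} now applies unchanged. So no positive power of the extended class is represented by a cyclic cocycle.
\end{num}


\end{document}
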